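\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\da}{\Delta}
\newcommand{\zz}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\rh}{\tilde H}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\nt}{\medskip\noindent{\bf Note. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Orbit posets of involutions]{Orbit posets of involutions and the Boolean algebra modulo the long element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the topology of the poset of orbits of an involution acting on a finite lattice. Every open interval of this poset is homotopy equivalent to an interval of the lattice, to a wedge of two such intervals, or to the orbit space of one. It follows that the orbit poset of a Cohen--Macaulay lattice is Cohen--Macaulay in every characteristic other than $2$. In characteristic $2$ we give a necessary and sufficient condition in terms of the fixed sublattice.

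The principal example is the Boolean algebra divided by the long element of the symmetric group. We show that the proper part of this poset is homotopy equivalent to the join of a sphere and a real projective space, and we compute its depth over every field. This proves both conjectures of Hallam and Machacek on this poset and answers their question about its homotopy type. Lastly, we show that the Cohen--Macaulay theorem fails, already for Boolean algebras, for every group with more than two elements.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a finite poset $P$. There are then two quotients to consider: the orbit space $\da(P)/G$ of the order complex, and the order complex $\da(P/G)$ of the poset of orbits. The first is accessible by the methods of transformation groups. For instance, if $P$ is a Boolean algebra, it is Cohen--Macaulay whenever $|G|$ is invertible, see \cite{GS,Re}. The second belongs to the poset studied in Sperner theory, see \cite{St84}, and much less is known about its topology. Babson and Kozlov \cite{BK} found conditions under which the two constructions agree. In general they differ, because inequivalent chains of $P$ may pass through the same orbits.

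The example we have in view is $P_n=B_n/w_0$, where $B_n$ is the lattice of subsets of $[n]$ and $w_0$ is the permutation $i\mapsto n+1-i$. A bar will denote the removal of the least and the greatest element. Hallam and Machacek \cite{HM} recently computed the Whitney numbers and the one-variable M\"obius function of $P_n$. They noted that
$$\da(\bar B_n)/w_0\cong S^{\lceil n/2\rceil-2}*\rp^{\lfloor n/2\rfloor-1},$$
whereas for $n\geq4$ the complex $\da(\bar P_n)$ is not even a pseudomanifold with boundary. Supported by computations for $n\leq8$, they posed three problems.
\begin{itemize}
\item \cite[Conjecture 3.5]{HM} For $n\geq 6$, the integral homology of $\da(\bar P_n)$ is that of the join above.
\item \cite[Conjecture 3.7]{HM} The complex $\da(\bar P_n)$ is Cohen--Macaulay over every field of characteristic other than $2$, and so has a nonnegative $h$-vector.
\item \cite[Question 3.8]{HM} Are $\da(\bar P_n)$ and $\da(\bar B_n)/w_0$ homotopy equivalent?
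\end{itemize}

We settle all three affirmatively, as consequences of theorems about an arbitrary involution of an arbitrary finite lattice. The method is elementary. We cover the orbit space by pieces indexed by the orbit poset, and pass to the quotient in each piece separately. For an involution $w$, a piece comes from two cones, which are either disjoint or overlap in a third cone whose apex $x\wedge wx$ is fixed. Hence all pieces are contractible. The same reasoning applies inside every interval of the orbit poset, although that poset is usually not a lattice.

The material is arranged as follows.

{\bf Section 2.} We give a condition under which $\da(P)/G$ and $\da(P/G)$ are homotopy equivalent.

{\bf Section 3.} We find the homotopy types of all intervals in the orbit poset of an involution of a lattice, and decide when the Cohen--Macaulay property is inherited.

{\bf Section 4.} We specialize to face lattices of polyhedral cones, and in particular solve the three problems above.

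{\bf Section 5.} We show that no larger group can take the place of the involution.

\section{Comparing the two quotients}

All posets and groups are finite, and groups act by order-preserving maps. An {\bf involution} is an automorphism $w$ with $w^2=\mathrm{id}$; in quotients we write $w$ for the group it generates. We regard the empty space as $S^{-1}=\rp^{-1}$. It has reduced homology in degree $-1$ only. Our general reference for the topology of posets is \cite{Bj}.

\begin{df}
Let $G$ act on $P$. The {\bf orbit poset} $P/G$ is the set of orbits $[x]$, where $[x]\leq[y]$ iff $gx\leq y$ for some $g\in G$. The projection $q:P\to P/G$ induces the {\bf comparison map}
$$\lambda:\da(P)/G\longrightarrow\da(P/G).$$
\end{df}

Since $P$ is finite, distinct elements of a chain lie in distinct orbits. Suppose that $g$ takes a point of a closed simplex of $\da(P)$ to a point of the same simplex. Then $g$ takes each vertex of the carrier of that point to a vertex of the simplex, hence fixes these vertices, hence fixes the point. This has the following consequences.
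\begin{itemize}
\item Closed simplices embed in $\da(P)/G$. They make it a regular CW complex, whose cells are the orbits of nonempty chains.
\item The cellular chain complex of $\da(P)/G$ is the complex of coinvariants of the chain complex of $\da(P)$.
\item The fixed set of $g$ on $\da(P)$ is $\da(P^g)$, where $P^g$ is the subposet of fixed elements.
\end{itemize}

We shall use Quillen's fibre lemma \cite[Proposition 1.6]{Qu}: a poset map $f:A\to B$ is a homotopy equivalence if $f^{-1}(B_{\leq b})$ is contractible for all $b\in B$.

\begin{lm}\label{fibre}
For $a\in P/G$ put $P(a)=q^{-1}((P/G)_{\leq a})$. If $\da(P(a))/G$ is contractible for every $a$, then $\lambda$ is a homotopy equivalence.
\end{lm}

\pr Let $A$ be the face poset of $\da(P)/G$ and $B$ the face poset of $\da(P/G)$. The map $\lambda$ takes each closed cell isomorphically onto a simplex. After barycentric subdivision it is therefore the realization of the poset map $\ell:A\to B$ which sends the orbit of a chain $c$ to $q(c)$.

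Let $\max:B\to P/G$ send a chain to its greatest element. The preimage of $(P/G)_{\leq a}$ under $\max$ is the face poset of a cone. Its preimage under $\max\circ\,\ell$ is the face poset of $\da(P(a))/G$. By Quillen's lemma both $\max$ and $\max\circ\,\ell$ are homotopy equivalences, and so $\ell$ is one as well.
\qed

\medskip
The next lemma is where the order of the group enters.

\begin{lm}\label{fold}
Let $w$ be a simplicial involution of a finite complex $X$, and let $A$ be a subcomplex with $X=A\cup wA$. Assume that $A\cap wA$ is either empty or a cone whose apex is fixed by $w$. Then the projection $A\to X/w$ is a homotopy equivalence.
\end{lm}

\pr Put $B=A\cap wA$. The projection $A\to X/w$ is a surjection of compact Hausdorff spaces. Two distinct points of $A$ have the same image iff they are exchanged by $w$, in which case both lie in $B$. Thus
$$X/w=A\cup_B(B/w).$$
If $B$ is empty, we are done. Otherwise the straight line contraction of $B$ to its apex is equivariant, so $B$ and $B/w$ are both contractible, and $B\to B/w$ is a homotopy equivalence. Its pushout along the cofibration $B\subseteq A$ is again a homotopy equivalence.
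\qed

\medskip
For a poset $P$ with an involution $w$ we consider the following requirement.

\medskip\noindent
{\bf Condition M.} For every $x\in P$, the set of common lower bounds of $x$ and $wx$ is either empty or has a greatest element.

\begin{thm}\label{comp}
If $(P,w)$ satisfies condition M, then the comparison map $\lambda:\da(P)/w\to\da(P/w)$ is a homotopy equivalence.
\end{thm}

\pr Let $a=[x]$ and $A=\da(P_{\leq x})$. The greatest element of a chain in $P(a)$ lies below $x$ or below $wx$, so $\da(P(a))=A\cup wA$. The complex $A\cap wA$ is the order complex of the set of common lower bounds of $x$ and $wx$. This set is $w$-invariant, so if it is nonempty, its greatest element is fixed. By Lemma \ref{fold} we have $\da(P(a))/w\simeq A$, and $A$ is a cone. Now apply Lemma \ref{fibre}.
\qed

\nt Neither hypothesis can be dropped. Let $P$ consist of two minimal elements, both lying below two maximal ones, and let $w$ exchange the elements in each pair. Alternatively, let $P=\bar B_3$ and let $G$ be generated by a $3$-cycle. In both cases the orbit space is a circle, while the orbit poset is a chain with two elements.

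\section{Intervals in the orbit poset of a lattice}

In this section $L$ is a lattice with an involution $w$. We write $\da(x,y)$ for the order complex of an open interval of $L$, and $\da([x],[y])$ for that of an open interval of $L/w$. Every relation $[x]<[y]$ has representatives with $x<y$.

\begin{df}
A pair $x<y$ in $L$ is called {\bf fixed} if $wx=x$ and $wy=y$. It is called {\bf double} if $wx\neq x$, $wy\neq y$ and $wx<y$. All other pairs are called {\bf single}.
\end{df}

\begin{thm}\label{int}
For all $x<y$ in $L$ we have
$$\da([x],[y])\simeq
\begin{cases}
\da(x,y)/w, & \text{if the pair is fixed,}\\
\da(x,y), & \text{if the pair is single,}\\
\da(x,y)\vee\da(wx,y), & \text{if the pair is double.}
\end{cases}$$
The wedge is taken at the common vertex given by the join of $x$ and $wx$ in $L$.
\end{thm}

\pr Let $U\subseteq L$ be the preimage of the open interval $([x],[y])$, so that this interval is the poset $U/w$. An element lies in $U$ iff it is strictly above one of $x,wx$ and strictly below one of $y,wy$. Applying this to the two ends of a chain, we get
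\begin{equation}\label{four}
\da(U)=\da(x,y)\cup\da(wx,wy)\cup\da(wx,y)\cup\da(x,wy),
\end{equation}
where the last two terms are empty unless $wx<y$.

The poset $U$ satisfies condition M. Indeed, let $z\in U$, and let $u\in U$ be a common lower bound of $z$ and $wz$. Then $u\leq z\wedge wz\leq z$, so $z\wedge wz$ belongs to $U$, and it is the greatest common lower bound there. By Theorem \ref{comp},
$$\da([x],[y])\simeq\da(U)/w.$$
Put $j=x\vee wx$ and $m=y\wedge wy$. Both elements are fixed. If $wx\neq x$, then $x$ and $wx$ are incomparable, so both are strictly below $j$. Likewise, if $wy\neq y$, then both $y$ and $wy$ are strictly above $m$.

{\bf Case 1.} {\it The pair is fixed.} Then $U=(x,y)$ and there is nothing more to prove.

{\bf Case 2.} {\it The pair is single.} Put $A=\da(x,y)$. The last two terms of \eqref{four} are empty or repeat the first two, so $\da(U)=A\cup wA$. The complex $A\cap wA$ is the order complex of $(x,y)\cap(wx,wy)$. If only $x$ is fixed, this set is $\{z\,|\,x<z\leq m\}$. If only $y$ is fixed, it is $\{z\,|\,j\leq z<y\}$. If neither is fixed, then $wx\not<y$ and the set is empty. In each case $A\cap wA$ is empty or a cone with a fixed apex, and Lemma \ref{fold} gives $\da(U)/w\simeq A$.

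{\bf Case 3.} {\it The pair is double.} Now each of $x,wx$ lies below each of $y,wy$. Hence $x<j\leq m<y$, and $j,m\in U$. Put
$$A=\da(x,y)\cup\da(wx,y)=\da(\{z\in U\,|\,z<y\}).$$
By \eqref{four} we have $\da(U)=A\cup wA$. The complex $A\cap wA$ is the order complex of $\{z\in U\,|\,z\leq m\}$, a cone with the fixed apex $m$. Lemma \ref{fold} gives $\da(U)/w\simeq A$.

Finally, $\da(x,y)\cap\da(wx,y)$ is the order complex of $\{z\,|\,j\leq z<y\}$, which is a cone with apex $j$. Collapsing this contractible subcomplex shows that $A\simeq\da(x,y)\vee\da(wx,y)$.
\qed

\medskip
The M\"obius function of an interval is the reduced Euler characteristic of its order complex. Counting orbits of chains gives $\tilde\chi(X/w)=\frac12(\tilde\chi(X)+\tilde\chi(X^w))$ for an order complex $X$. Thus we obtain the whole M\"obius function of $L/w$.

\begin{crl}\label{mob}
For all $x<y$ in $L$ we have
$$\mu_{L/w}([x],[y])=
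\begin{cases}
\frac12\big(\mu_L(x,y)+\mu_{L^w}(x,y)\big), & \text{if the pair is fixed,}\\
\mu_L(x,y), & \text{if the pair is single,}\\
\mu_L(x,y)+\mu_L(wx,y), & \text{if the pair is double.}
\end{cases}$$
\end{crl}

Let $\kk$ be a field, and let $Q$ be a poset with a least and a greatest element. Then $Q$ is {\bf Cohen--Macaulay} over $\kk$ if it is graded and
\begin{equation}\label{cm}
\rh_i(\da(a,b);\kk)=0\quad\text{for all } a<b \text{ and all } i<\rk b-\rk a-2.
\end{equation}
Links in $\da(\bar Q)$ are joins of open intervals, so this is equivalent to the complex $\da(\bar Q)$ being Cohen--Macaulay over $\kk$, see \cite[Section 11]{Bj}.

By Theorem \ref{int}, only fixed pairs can spoil \eqref{cm}. They are handled by the following lemma, which is a routine application of the transfer and of Smith theory, cf.\ \cite[Chapters III and VII]{Br}.

\begin{lm}\label{smith}
Let $X$ be the order complex of a poset with an involution $w$. Assume that $\rh_i(X;\kk)=0$ for $i<d$. Then for all $i<d$,
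$$\rh_i(X/w;\kk)\cong
\begin{cases}
0, & \text{if } \operatorname{char}\kk\neq2,\\
\bigoplus_{j\leq i-2}\rh_j(X^w;\kk), & \text{if } \operatorname{char}\kk=2.
\end{cases}$$
\end{lm}

\pr If $2$ is invertible, taking coinvariants is exact. So $\rh_i(X/w;\kk)$ is a quotient of $\rh_i(X;\kk)$.

Let $\operatorname{char}\kk=2$. It is enough to prove the formula for cohomology with coefficients in $\kk$. Let $G=\zz/2$ act through $w$ on the unreduced suspension $Y$ of $X$, fixing both poles, and take one pole as the base point. The fixed set $F$ is the suspension of $X^w$, and $Y/G$ is the suspension of $X/w$.

We need three facts about reduced Borel cohomology. First, $\rh^i_G(Y)=0$ for $i\leq d$, by the spectral sequence starting from $H^*(G;\rh^*(Y))$. Second, $\rh^i_G(F)=\bigoplus_{j\leq i}\rh^j(F)$ by the K\"unneth formula. Third, $H^*_G(Y,F)=H^*(Y/G,F)$, since $G$ acts freely outside $F$. Consequently, the connecting homomorphism
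$$\delta_G:\bigoplus_{j\leq i-1}\rh^j(F)\longrightarrow H^i(Y/G,F)$$
is bijective for $i\leq d$ and injective for $i=d+1$.

By naturality, the restriction of $\delta_G$ to the summand $j=i-1$ is the ordinary connecting homomorphism $\delta$ of the pair $(Y/G,F)$. So $\delta$ is injective for $i\leq d+1$. For $i\leq d$ the exact sequence of this pair now gives
$$\rh^i(Y/G)\cong\operatorname{coker}\big(\delta:\rh^{i-1}(F)\to H^i(Y/G,F)\big)\cong\bigoplus_{j\leq i-2}\rh^j(F).$$
Desuspending both sides, we obtain the formula.
\qed

\begin{thm}\label{cmthm}
Let $L$ be a lattice which is Cohen--Macaulay over $\kk$, and let $w$ be an involution of $L$.

(a) If $\operatorname{char}\kk\neq2$, then $L/w$ is Cohen--Macaulay over $\kk$.

(b) If $\operatorname{char}\kk=2$, then $L/w$ is Cohen--Macaulay over $\kk$ iff every fixed pair $x<y$ satisfies
$$\rh_j(\da(x,y)^w;\kk)=0\quad\text{for all } j<\rk y-\rk x-4.$$
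\end{thm}

\pr Suppose that $x<y$ and that $[y]$ covers $[x]$. Then $y$ covers $x$, since $x<z<y$ would give $[x]<[z]<[y]$. Hence $L/w$ is graded, with $\rk[x]=\rk x$.

By Theorem \ref{int}, condition \eqref{cm} holds for the intervals of $L/w$ which come from single or double pairs. For a fixed pair apply Lemma \ref{smith} with $X=\da(x,y)$ and $d=\rk y-\rk x-2$. In characteristic $2$, the groups $\rh_i(X/w;\kk)$ vanish for all $i\leq d-1$ iff $\rh_j(X^w;\kk)=0$ for all $j\leq d-3$.
\qed

\nt Part (a) applies to all geometric and all modular lattices, and to the face lattice of every Cohen--Macaulay complex. For an example of (b), let $w$ be a linear involution of a finite vector space, acting on the lattice $L$ of subspaces. The invariant subspaces form a modular lattice whose rank function is the dimension, because the eigenvalues of $w$ lie in the ground field. So $L/w$ is Cohen--Macaulay over every field.

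\section{An application: the Boolean algebra modulo the long element}

The Boolean algebra $B_n$ is the face lattice of the positive orthant in $\mathbb R^n$, and it costs nothing to treat all cones at once. Let $C$ be a pointed polyhedral cone of dimension $n\geq1$, and let $L$ be its face lattice, ranked by dimension. Let $w$ be a linear involution of the span of $C$ with $wC=C$. For a fixed face $x$, let $t(x)$ be the dimension of the $(-1)$-eigenspace of $w$ in the span $\langle x\rangle$, and put $t=t(C)$. If $w$ permutes the coordinates of the orthant, then $t$ is its number of $2$-cycles.

The following computation of the orbit space was made for $\bar B_n$ in \cite[Section 3.3]{HM}.

\begin{lm}\label{sphere}
Let $x<y$ be a fixed pair, $r=\rk y-\rk x$ and $s=t(y)-t(x)$. Then
$$\da(x,y)/w\cong S^{r-s-2}*\rp^{s-1}.$$
\end{lm}

\pr The closed interval from $x$ to $y$ is the face lattice of the image of $y$ in $\langle y\rangle/\langle x\rangle$. This image is a pointed cone of dimension $r$, and the involution induced on its span has a $(-1)$-eigenspace of dimension $s$.

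By averaging, choose an invariant linear form which is positive on the nonzero points of the cone. Its level $1$ cuts out an invariant polytope of dimension $r-1$, and $\da(x,y)$ is equivariantly the barycentric subdivision of the boundary of this polytope. Choose an invariant inner product and project radially from the barycentre. This identifies $\da(x,y)$ with the unit sphere in the kernel of the form.

That kernel has eigenspaces of dimensions $r-s-1$ and $s$. So the sphere is $S^{r-s-2}*S^{s-1}$, with the trivial action on the first factor and the antipodal action on the second.
\qed

\medskip
We denote by $\kk[K]$ the Stanley--Reisner ring of a simplicial complex $K$. By the formula of Hochster and Munkres, see \cite{Mu} and \cite[Chapter II]{St96},
\begin{equation}\label{dep}
\depth\kk[K]=\min\{|\sigma|+i+1\,|\,\sigma\in K,\ \rh_i(\lk\sigma;\kk)\neq0\},
\end{equation}
where the empty face is allowed. Everything is now in place for the main result.

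\begin{mthm}\label{main}
With $L$, $w$, $n$ and $t$ as above, let $K=\da(\bar L/w)$.

(a) The comparison map $\da(\bar L)/w\to K$ is a homotopy equivalence, and
$$K\simeq S^{n-t-2}*\rp^{t-1}.$$

(b) The reduced integral homology of $K$ is
$$\rh_i(K;\zz)=
\begin{cases}
\zz, & \text{if } i=n-2 \text{ and } t \text{ is even,}\\
\zz/2, & \text{if } n-t\leq i<n-2 \text{ and } i\equiv n-t \pmod 2,\\
0, & \text{otherwise.}
\end{cases}$$

(c) The complex $K$ is Cohen--Macaulay over a field $\kk$ iff $\operatorname{char}\kk\neq2$ or $t\leq2$.

(d) If $\operatorname{char}\kk=2$ and $t\geq2$, then $\kk[K]$ has Krull dimension $n-1$ and depth $n-t+1$.
\end{mthm}

\pr (a) The proper part of a lattice satisfies condition M. Apply Theorem \ref{comp}, and then Lemma \ref{sphere} with $x=\{0\}$ and $y=C$.

(b) The join with $S^{n-t-2}$ is an $(n-t-1)$-fold suspension. The reduced homology of $\rp^{t-1}$ consists of a copy of $\zz/2$ in each odd degree strictly between $0$ and $t-1$, and of a copy of $\zz$ in degree $t-1$ when $t$ is even.

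(c) Every open interval of $L$ is a sphere of the top dimension, so $L$ is Cohen--Macaulay over every field. The case $\operatorname{char}\kk\neq2$ is thus Theorem \ref{cmthm}(a). For a fixed pair, the proof of Lemma \ref{sphere} shows that $\da(x,y)^w=S^{r-s-2}$. The condition of Theorem \ref{cmthm}(b) therefore says that $s\leq2$ for all fixed pairs. The largest value of $s$ is $t$.

(d) The complex $K$ has dimension $n-2$, which gives the Krull dimension. A face $\sigma$ with $c$ vertices cuts $L/w$ into $c+1$ intervals, of lengths $r_0,\dots,r_c$ with sum $n$, and $\lk\sigma$ is the join of the corresponding open intervals. Suppose that $\rh_i(\lk\sigma;\kk)\neq0$. By the K\"unneth formula for joins, these intervals have nonzero reduced homology in degrees $i_0,\dots,i_c$ with $i=i_0+\dots+i_c+c$. Thus
$$|\sigma|+i+1=\sum_{\nu=0}^c(i_\nu+2)-1.$$
If the $\nu$th interval comes from a fixed pair $x<y$, put $s_\nu=t(y)-t(x)$. Otherwise put $s_\nu=0$. The function $t(x)$ is monotone on fixed faces, so $\sum s_\nu\leq t$.

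By Theorem \ref{int}, an interval which comes from a single or a double pair has $i_\nu+2=r_\nu$. By Lemma \ref{sphere}, the same holds for a fixed pair with $s_\nu=0$. The value $s_\nu=1$ does not occur, since it gives a contractible interval. If $s_\nu\geq2$, then $i_\nu\geq r_\nu-s_\nu$. In all cases
$$i_\nu+2\geq r_\nu-\max(s_\nu-2,0).$$
Since $t\geq2$, we have $\sum\max(s_\nu-2,0)\leq t-2$, and so $|\sigma|+i+1\geq n-t+1$. By (a), equality holds for $\sigma=\emptyset$ and $i=n-t$. Now use \eqref{dep}.
\qed

\medskip
For the orthant and $w=w_0$ we have $L/w=P_n$, $t=\lfloor n/2\rfloor$ and $n-t=\lceil n/2\rceil$. Also, $t$ is even iff $n\equiv0,1\pmod4$. This gives the solution of the three problems.

\begin{crl}\label{hm}
For every $n\geq1$ the following hold.

(a) $\da(\bar P_n)\simeq\da(\bar B_n)/w_0\cong S^{\lceil n/2\rceil-2}*\rp^{\lfloor n/2\rfloor-1}$.

(b) The group $\rh_i(\da(\bar P_n);\zz)$ is $\zz$ if $i=n-2$ and $n\equiv0,1\pmod4$. It is $\zz/2$ if $\lceil n/2\rceil\leq i<n-2$ and $i\equiv\lceil n/2\rceil\pmod2$. Otherwise it is zero.

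(c) The complex $\da(\bar P_n)$ is Cohen--Macaulay over every field of characteristic other than $2$. In particular, its $h$-vector is nonnegative.

(d) In characteristic $2$, it is Cohen--Macaulay iff $n\leq5$, and for $n\geq4$ its Stanley--Reisner ring has depth $\lceil n/2\rceil+1$.
\end{crl}

Part (a) answers Question 3.8 of \cite{HM}, part (b) is their Conjecture 3.5, and part (c) is their Conjecture 3.7. The nonnegativity of the $h$-vector of a Cohen--Macaulay complex is in \cite[Chapter II]{St96}.

\nt Corollary \ref{mob} gives the two-variable M\"obius function of $P_n$. On an interval of length $r$ it equals $(-1)^r$ for a single pair and $2(-1)^r$ for a double pair. For a fixed pair it equals $(-1)^r$ or $0$, according as $s$ is even or odd. For $x=\emptyset$ this is \cite[Theorem 2.11]{HM}. The value $2$ observed in \cite[Remark 2.12]{HM} comes from the double pair $\{1\}\subset\{1,2,4\}$ in $B_4$.

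\section{Groups with more than two elements}

The orbit space $\da(\bar B_n)/G$ is Cohen--Macaulay over $\mathbb Q$ for every permutation group $G$. One might therefore hope that Theorem \ref{cmthm}(a) extends to other groups. We show that it extends to none.

For a group $G$, let $B_G$ be the Boolean algebra of subsets of $G\times[3]$, where $G$ acts by left translations on the first coordinate. For $g\in G$ put $\hat g=\{g\}\times[3]$.

\begin{thm}\label{sharp}
If $|G|\geq3$, then $B_G/G$ is not Cohen--Macaulay over any field.
\end{thm}

\pr The poset $B_G/G$ is graded by cardinality. In each of two cases we exhibit an interval which violates \eqref{cm}.

{\bf Case 1.} {\it There is $g\in G$ with $g^2\neq1$.} Take $x=\hat1$ and $y=\hat1\cup\hat g$. The only translates of $x$ contained in $y$ are $\hat1$ and $\hat g$. Hence every element of $([x],[y])$ is represented either by a set $z$ with $\hat1\subsetneq z\subsetneq y$, or by a set $z'$ with $\hat g\subsetneq z'\subsetneq y$. Both kinds occur. We claim that $[z]$ and $[z']$ are never equal or comparable.

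Suppose that $hz\subseteq z'$. The only translate of $x$ in $z'$ is $\hat g$, so $h=g$. But $z$ contains a point $(g,i)$, so $(g^2,i)\in y$. This is impossible, as $g^2\notin\{1,g\}$. Suppose instead that $hz'\subseteq z$. In the same way $h=g^{-1}$. As $z'$ contains a point $(1,i)$, we get $(g^{-1},i)\in y$, which is again impossible.

So $\da([x],[y])$ is disconnected, while $\rk y-\rk x-2=1$.

{\bf Case 2.} {\it All elements of $G$ have order at most $2$.} Then $G$ contains a Klein four-group $V=\{1,a,b,c\}$. Take $x=\hat1$ and $y=\hat1\cup\hat a\cup\hat b$, so that $\rk y-\rk x-2=4$. For $z\subseteq V\times[3]$ put
$$S(z)=\{v\in V\,|\,\hat v\subseteq z\},\qquad T(z)=\{v\in V\,|\,\hat v\cap z\neq\emptyset\}.$$
Let $O$ be the poset of pairs $S\subseteq T\subseteq V$ with $1\leq|S|\leq2$ and $2\leq|T|\leq3$, ordered by inclusion in both terms. Let $U$ be the poset of those $z$ for which $(S(z),T(z))\in O$.

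All $3$-element subsets of $V$ are translates of each other. So $U$ consists exactly of the sets lying strictly between a $V$-translate of $x$ and a $V$-translate of $y$. If $hz\subseteq z'$ for $z,z'\in U$ and $h\in G$, then $h\in V$. Hence $([x],[y])=U/V$.

The maps
$$z\mapsto(S(z),T(z)),\qquad (S,T)\mapsto(S\times[3])\cup(T\times\{1\})$$
are order-preserving and $V$-equivariant, and their composite is the identity of $O$. Thus $O/V$ is a retract of $([x],[y])$.

The poset $O/V$ has twelve elements. With $u\neq v$ running over $\{a,b,c\}$, they are
\begin{align*}
\alpha_u&=[\{1\},\{1,u\}], & \beta_u&=[\{1,u\},\{1,u\}],\\
\gamma_{uv}=\gamma_{vu}&=[\{1\},\{1,u,v\}], & \delta_u&=[\{1,u\},\{1,u,v\}].
\end{align*}
The orbit $\delta_u$ does not depend on $v$, since translation by $u$ exchanges the two choices. The order relations are the following: every $\alpha$ lies below every $\delta$, and
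$$\alpha_u<\beta_u<\delta_u,\qquad \alpha_u,\alpha_v<\gamma_{uv}<\delta_u,\delta_v.$$
So $\da(O/V)$ is obtained from the complete bipartite graph $K_{3,3}$ by coning off three edges and three $4$-cycles. It is a connected $2$-dimensional complex with $12$ vertices, $27$ edges and $15$ triangles. Its Euler characteristic is $0$, so its first homology is nonzero over every field. The same is then true of $\da([x],[y])$, and \eqref{cm} fails.
\qed

\medskip
Together with Theorem \ref{cmthm}(a) this characterizes the groups in question.

\begin{crl}
For a finite group $G$ the following are equivalent:
\begin{enumerate}
\item[(1)] $|G|\leq2$;
\item[(2)] $L/G$ is Cohen--Macaulay over $\mathbb Q$ for every action of $G$ on a lattice $L$ which is Cohen--Macaulay over $\mathbb Q$;
\item[(3)] $B_n/G$ is Cohen--Macaulay over $\mathbb Q$ for every $n$ and every action of $G$ on $[n]$.
\end{enumerate}
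\end{crl}

\end{document}
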